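\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}

\title{Optimal remainder terms in Kr\"oger's inequalities\\ for Neumann eigenvalues of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bucur, Gentile and Henrot showed that Kr\"oger's bound $D_\Omega^2\mu_k(\Omega)\le\mu_{k,d}^*$ for a convex domain $\Omega\subset\R^d$ can be lowered by $C(k,d)\,a_2(\Omega)^2/D_\Omega^2$, for some unspecified $C(k,d)>0$. Here $D_\Omega$ is the diameter and $a_2(\Omega)$ is the second John semiaxis. We prove that the best constant lies between two absolute multiples of
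$$(1+k/d)^2$$
for all $k\ge1$ and $d\ge2$. We also find, up to absolute factors, the smallest possible deficit of a thin domain. In the plane and for all large $k$ we compute the best constant exactly, and the disc is the only extremal domain. For $k=1$ we give an explicit constant in every dimension, with no symmetry assumption.
\end{abstract}

\section{Introduction}

For a bounded, open and convex set $\Omega\subset\R^d$, $d\ge2$, we denote by $0=\mu_0(\Omega)<\mu_1(\Omega)\le\mu_2(\Omega)\le\dots$ the eigenvalues of
\[
\begin{cases}-\Delta U=\mu U&\text{in }\Omega,\\ \partial_\nu U=0&\text{on }\partial\Omega.\end{cases}
\]
They are given by
\begin{equation}\label{minmax}
\mu_k(\Omega)=\min_{\substack{E\subset H^1(\Omega)\\ \dim E=k+1}}\ \max_{0\ne U\in E}\frac{\int_\Omega|\nabla U|^2}{\int_\Omega U^2}.
\end{equation}

After the work of Cheng \cite{Cheng} on $\mu_1$, Kr\"oger \cite{Kro} found the supremum $\mu_{k,d}^*$ of $D_\Omega^2\mu_k(\Omega)$, where $D_\Omega$ is the diameter. A variational approach is due to Henrot and Michetti \cite{HM}. If $j_1<j_2<\dots$ are the positive zeros of the Bessel function $J_{d/2-1}$, then
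\begin{equation}\label{kroger}
\sqrt{\mu_{k,d}^*}=\begin{cases}2j_1+(k-1)\pi&\text{if }d=2,3,\\ j_{k_1}+j_{k_2}&\text{if }d\ge3,\end{cases}
\qquad k_1=\Bigl\lfloor\frac{k+1}2\Bigr\rfloor,\quad k_2=\Bigl\lceil\frac{k+1}2\Bigr\rceil .
\end{equation}

Bucur, Gentile and Henrot \cite{BGH} recently proved that there is $C(k,d)>0$ for which
\begin{equation}\label{bgh}
\mu_k(\Omega)\le\frac{\mu_{k,d}^*}{D_\Omega^2}-C(k,d)\frac{a_2(\Omega)^2}{D_\Omega^4}.
\end{equation}
Here $a_2(\Omega)$ is the second largest semiaxis of the John ellipsoid, the ellipsoid of maximal volume contained in $\Omega$. This is a counterpart of the quantitative Payne--Weinberger inequalities of \cite{ABF,WX}. The proof of \eqref{bgh} uses compactness and gives no information on $C(k,d)$.

Our aim is to determine how the remainder depends on $k$ and $d$. Fix a diameter of $\Omega$ and let $w_\Omega$ be the largest width of $\Omega$ in a direction orthogonal to it. The plane spanned by the two longest John axes contains such a direction, so $2a_2(\Omega)\le w_\Omega\le D_\Omega$.

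\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $k\ge1$, $d\ge2$ and every bounded, open and convex $\Omega\subset\R^d$,
\[
\mu_k(\Omega)\le\frac{\mu_{k,d}^*}{D_\Omega^2}-c\Bigl(1+\frac kd\Bigr)^2\frac{w_\Omega^2}{D_\Omega^4}.
\]
\end{theorem}

This dependence on $k$ and $d$ is optimal, even for the weaker inequality \eqref{bgh}. For $0<r\le\frac12$ let
\[
\Delta_{k,d}(r)=\inf\bigl\{\mu_{k,d}^*-\mu_k(\Omega):\ \Omega\subset\R^d\text{ open and convex},\ D_\Omega=1,\ a_2(\Omega)\ge r\bigr\}.
\]
The best constant in \eqref{bgh} is $C^*(k,d)=\inf_r\Delta_{k,d}(r)/r^2$. We write $\asymp$ between two quantities whose ratio is bounded above and below by positive absolute constants.

\begin{theorem}\label{sharp}
For all $k\ge1$ and $d\ge2$ we have $C^*(k,d)\asymp(1+k/d)^2$. Moreover, there are absolute constants $c_0,C_0>0$ such that
\[
\Delta_{k,d}(r)\asymp\begin{cases}(1+k/d)^2r^2&\text{if }d\ge3,\\[0.5ex] \min\{k^3r^2,\ k\,r^{2/3}\}&\text{if }d=2,\end{cases}
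\qquad\text{for }0<r\le\frac{c_0\,d}{k+d},
\]
while $\Delta_{k,d}(r)\asymp k^2$ for $C_0d/k\le r\le\frac12$.
\end{theorem}

In particular the exponent $2$ in \eqref{bgh} is always optimal. This was shown in \cite{BGH} for $k=1$, $d=2$. For the other values it can also be deduced from Hu's comparison \cite{Hu} between a thin domain and its one-dimensional model, whose constant is exponential in $d$.

Theorem \ref{sharp} shows that, in the plane and for large $k$, the best constant is not decided by collapsing domains. This allows us to compute it. Let $B_r$ denote a ball of radius $r$.

\begin{theorem}\label{disc}
There is $k_0$ such that, for every $k\ge k_0$,
\[
C^*(k,2)=4\bigl(\mu_{k,2}^*-\mu_k(B_{1/2})\bigr).
\]
With this constant, equality holds in \eqref{bgh} if and only if $\Omega$ is a disc.
\end{theorem}

We have not computed $c$ or $k_0$. For the first eigenvalue the argument is short enough to give a numerical constant.

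\begin{theorem}\label{first}
For every bounded, open and convex $\Omega\subset\R^d$,
\[
D_\Omega^2\mu_1(\Omega)\le\mu_{1,d}^*\Bigl(1-\frac{w_\Omega^2}{16d^2D_\Omega^2}\Bigr).
\]
In particular $C^*(1,d)\ge\frac14$ for all $d$, and in the plane $D_\Omega^2\mu_1(\Omega)\le\mu_{1,2}^*-0.361\,w_\Omega^2/D_\Omega^2$.
\end{theorem}

The last inequality was obtained in \cite{BGH} with the constant $0.108$, for domains with two orthogonal axes of symmetry, one of which bisects a diameter perpendicularly.

We cut $\Omega$ into $k+1$ slabs orthogonal to a diameter, in the spirit of Kr\"oger's one-dimensional reduction. In the two end slabs we use Cheng's radial test function, with spheres replaced by ellipsoids. In the inner slabs we add a transversal correction to a one-dimensional eigenfunction, an idea taken from \cite{BGH}. In place of compactness we use an estimate, uniform in $d$, for the variation of averages over the sections.

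Section \ref{prelim} collects the tools. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{proofs}, and Theorems \ref{disc} and \ref{first} in Section \ref{explicit}.

\section{Notations and preliminaries}\label{prelim}

The letters $c,C$ stand for positive absolute constants, which may change from line to line. Averages are denoted by $\fint$. We set
\[
n=d-1,\qquad j=j_1,\qquad \lambda=\sqrt{\mu_{k,d}^*},\qquad \gamma=\frac14-\frac1{2n}.
\]
Thus $\gamma=-\frac14$ if $d=2$, $\gamma=0$ if $d=3$, and $\gamma\ge\frac1{12}$ if $d\ge4$.

\medskip
\noindent{\bf Bessel zeros.}
The function $\sqrt r\,J_{d/2-1}(r)$ solves $v''+(1-\gamma n^2r^{-2})v=0$. Sturm's comparison theorem gives $j_i\le d+4i$, since the coefficient is at least $\frac34$ for $r\ge d$. It also gives $j_{i+1}-j_i\ge\pi$ if $d\ge3$. Cheeger's inequality for the unit ball gives $j\ge d/2$, and $j_i=i\pi$ if $d=3$. It follows that
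\begin{equation}\label{bessel}
\max\{d,k\pi\}\le\lambda\le4(k+d),\qquad\text{and}\qquad j_{i+1}\le6j_i\ \text{ if }d\ge3.
\end{equation}

\medskip
\noindent{\bf Convex geometry.}
Let $K\subset\R^N$ be bounded, open and convex, let $t$ be a coordinate function, and put $\sigma^2=\fint_Kt^2$. We use four classical facts.

\begin{itemize}
\item[(G1)] $(\sup_Kt-\inf_Kt)^2\le4N(N+2)\sigma^2$; see \cite{KLS}.
\item[(G2)] $\fint_K|U-\fint_KU|^2\le C\bigl(\fint_K|X|^2\,dX\bigr)\fint_K|\nabla U|^2$ for $U\in H^1(K)$. This is the isoperimetric inequality of \cite{KLS} combined with Cheeger's inequality.
\item[(G3)] $\fint_Kt^4\le C\sigma^4$, by Borell's lemma \cite{Bor}. Hence, by the Paley--Zygmund and Chebyshev inequalities, there is an absolute $A\ge1$ such that $|K\cap\{\sigma/2\le|t|<A\sigma\}|\ge|K|/A$.
\item[(G4)] Let $K\subset\R\times\R^n$, let $G>0$ be concave on $K$ and let $l\ge0$ be an integer. Then $x\mapsto\bigl(\int_{\{y:(x,y)\in K\}}G^l\,dy\bigr)^{1/(n+l)}$ is concave on the projection of $K$. This follows from the Brunn--Minkowski inequality in $\R^{n+l}$; see \cite{Sch}.
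\end{itemize}

\medskip
\noindent{\bf Sections.}
We always normalize $D_\Omega=1$ and write $w=w_\Omega$. We use coordinates $(x,y)\in\R\times\R^n$ in which the chosen diameter joins $O=(0,0)$ to $O'=(1,0)$. Then $0<x<1$ and $|y|\le w$ on $\Omega$. We arrange that $t=y_1$ has oscillation $w$ on $\Omega$, and that $t(P)\ge w/2$ at some point $P=(x_P,y_P)\in\overline\Omega$. The reflection $x\mapsto1-x$ preserves these conventions. Let
\[
S_x=\{y:(x,y)\in\Omega\},\qquad p(x)=|S_x|,\qquad q=\frac{p'}p,\qquad e(x)=\frac nx-q(x),
\]
where $p'$ is the right derivative. The function $h=p^{1/n}$ is concave and positive on $(0,1)$, and $x^2e=n(h-xh')\cdot x/h$. Therefore
\begin{equation}\label{q}
-\frac n{1-x}\le q\le\frac nx,\qquad dq\le-\frac{q^2}n\,dx,\qquad x^2e(x)\ \text{ is nondecreasing.}
\end{equation}
The function $e\ge0$ measures how far $\Omega$ is from a cone with vertex $O$. Indeed, for $x<b$ we have
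\begin{equation}\label{nested}
\frac xbS_b\subset S_x,\qquad \Bigl|\frac xbS_b\Bigr|=|S_x|\exp\Bigl(-\int_x^be\Bigr).
\end{equation}

\begin{lemma}\label{average}
Let $\psi:\R\to[0,1]$ be Lipschitz and let $m(x)=\fint_{S_x}\psi(t)\,dy$. Then $m$ is locally Lipschitz on $(0,1)$, and for almost every $x$
\[
\Bigl|m'(x)-\frac1x\fint_{S_x}t\psi'(t)\,dy\Bigr|\le e(x).
\]
\end{lemma}

\begin{proof}
By \eqref{nested}, the averages of $\psi$ over $S_x$ and over $\frac xbS_b$ differ by at most $\int_x^be$. In other words,
\[
\Bigl|m(b)-m(x)-\fint_{S_b}\bigl[\psi(t)-\psi(tx/b)\bigr]dy\Bigr|\le\int_x^be .
\]
So $m$ is locally Lipschitz. Divide by $b-x$ and let $x\uparrow b$.
\end{proof}

\medskip
\noindent{\bf Slabs and Sturm--Liouville problems.}
For an open interval $I\subset(0,1)$, let $\tau(I)$ be the infimum of the Rayleigh quotient over the functions of $H^1(\Omega)$ that vanish for $x\notin I$. By \eqref{minmax},
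\begin{equation}\label{slabs}
\mu_k(\Omega)\le\max_i\tau(I_i)\qquad\text{whenever $I_0,\dots,I_k$ are disjoint.}
\end{equation}
For $I\Subset(0,1)$, let $\Lambda(I)$ be the first Dirichlet eigenvalue of $-(pf')'=\Lambda pf$ on $I$. Clearly $\tau(I)\le\Lambda(I)$. If $f\in H^1_0(I)$ and $v=f\sqrt p$, an integration by parts and \eqref{q} give
\begin{equation}\label{liouville}
\int_If'^2p\,dx=\int_Iv'^2dx+\int_Iv^2\,dV,\qquad dV=\frac{q^2}4\,dx+\frac{dq}2\le\gamma q^2\,dx .
\end{equation}
The same holds for any positive weight whose $n$-th root is concave. Finally, a nonnegative concave function $v$ on $I$ satisfies $v(x)\ge\operatorname{dist}(x,\partial I)\sup v/|I|$. Hence
\begin{equation}\label{concave}
\int_Jv^2\ge c\int_Iv^2\qquad\text{for every interval $J\subset I$ with }|J|\ge|I|/15.
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{proofs}

The main step is the following estimate.

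\begin{proposition}\label{key}
Let $\F=\min\{1,\lambda^2w^2/d^2\}$. Then $\lambda^2-\mu_k(\Omega)\ge c\F$. If $d=2$, we have the stronger bound
\[
\lambda^2-\mu_k(\Omega)\ge c\min\{\lambda\F,(\lambda\F)^{1/3}\}.
\]
\end{proposition}

We start with the end slabs, which are the only ones when $k=1$. By reflection, the next lemma also applies at $O'$.

\begin{lemma}\label{tip}
Let $0<z<1$ and $R\ge z$. Let $W$ be the oscillation of $t$ on $\Omega\cap B_R(O)$. Then
\[
\tau\bigl((0,z)\bigr)\le\frac{j^2}{z^2}\Bigl(1-\frac{W^2}{16d^2R^2}\Bigr).
\]
In particular one can take $R=1$ and $W=w$.
\end{lemma}

\begin{proof}
Let $\rho=(x^2+|y|^2/2)^{1/2}$. Then $x\le\rho\le|(x,y)|$ and $|\nabla\rho|^2\le1-t^2/(4\rho^2)$. Let $f(r)=r^{1-d/2}J_{d/2-1}(jr/z)$ for $r\le z$, and $f(r)=0$ for $r\ge z$. On $(0,z)$ the function $f$ is positive and decreasing, and $(r^nf')'=-(j/z)^2r^nf$. Hence
\[
\int_0^s\Bigl(f'^2-\frac{j^2}{z^2}f^2\Bigr)r^n\,dr=s^nf(s)f'(s)\le0\qquad(0<s\le z).
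\]
The set $\Omega$ is star-shaped with respect to $O$, and $t/\rho$ is constant on rays from $O$. Integrating ray by ray, we find that $U=f(\rho)$ satisfies
\[
\int_\Omega|\nabla U|^2\le\frac{j^2}{z^2}\int_\Omega U^2\Bigl(1-\frac{t^2}{4\rho^2}\Bigr).
\]
For $s\le z$, the convex set $K_s=\Omega\cap\{\rho<s\}$ contains $\frac sR(\Omega\cap B_R(O))$. Also $\int_0^{s'}r^{n+2}dr\le\frac d{d+2}s^2\int_0^{s'}r^ndr$ for $s'\le s$. Using this on each ray, and then (G1), we get
\[
\fint_{K_s}\frac{t^2}{\rho^2}\ge\frac{d+2}{ds^2}\fint_{K_s}t^2\ge\frac{W^2}{4d^2R^2}.
\]
Since $U^2=\int_0^z(-f^2)'(s)\mathbf 1_{K_s}\,ds$, the same lower bound holds for the average of $t^2/\rho^2$ with weight $U^2$.
\end{proof}

In an inner slab we gain as soon as some average over the sections varies with $x$.

\begin{lemma}\label{inner}
There is an absolute $c_1\in(0,1]$ with the following property. Let $d\ge3$ and let $I\subset[j/\lambda,1-j/\lambda]$ be an open interval with
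\[
|I|\ge1/\lambda,\qquad \lambda^2-1\le\Lambda(I)\le4\lambda^2 .
\]
Let $\psi$ and $m$ be as in Lemma \ref{average}, with $|\psi'|\le1/s$. If $0<\theta\le\lambda$ and $m'\ge\theta$ a.e.\ on an interval $J\subset I$ of length $|I|/3$, then
\[
\tau(I)\le\Lambda(I)-c_1\theta^2\min\{1,\lambda^2s^2\}.
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(I)$, and let $f>0$ be the corresponding eigenfunction, with $\int_If^2p=1$. On $I$ we have $|q|\le n\lambda/j\le2n\lambda/d$. Thus
\[
\gamma q^2\le\frac{n(n-2)}{d^2}\lambda^2\le\Bigl(1-\frac1d\Bigr)\lambda^2\le\Lambda .
\]
By \eqref{liouville}, $v=f\sqrt p$ satisfies $v''=v\,(dV-\Lambda\,dx)\le0$, so $v$ is concave.

Let $J''\subset J'\subset J$ be concentric intervals with $|J''|=|J|/5$ and $|J'|=3|J|/5$. Choose cut-offs $\mathbf 1_{J''}\le\zeta\le\mathbf 1_{J'}\le\eta\le\mathbf 1_J$ with $|\zeta'|,|\eta'|\le15\lambda$. Testing the equation with $\zeta^2f$ gives
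\[
\Lambda\int\zeta^2f^2p=\int(\zeta^2f'^2+2\zeta\zeta'ff')p\le\frac\Lambda2\int\zeta^2f^2p+C\int_{J'}f'^2p .
\]
With \eqref{concave}, this yields $\int_{J'}f'^2p\ge c_2\lambda^2$ for an absolute $c_2>0$.

Set $g=\eta f'$ and $Z(x,y)=g(x)\psi(t)$. Since $f''=-qf'-\Lambda f$, we have $\int g^2p\le4\lambda^2$ and $\int g'^2p\le C\lambda^4$. Extend $f$ by zero and consider the form $Q(U,Z)=\int_\Omega(\nabla U\cdot\nabla Z-\Lambda UZ)$. Then $Q(f,f)=0$, and
\[
Q(Z,Z)\le M:=C\lambda^2(\lambda^2+s^{-2}).
\]
Moreover,
\[
Q(f,Z)=\int(f'g'-\Lambda fg)\,mp=\int(pf'g)'\,m=-\int\eta f'^2m'p\le-c_2\lambda^2\theta .
\]
So $U=f+c_2\lambda^2\theta M^{-1}Z$ satisfies $Q(U,U)\le-c_2^2\lambda^4\theta^2/M$. Since $\|U\|_{L^2(\Omega)}\le1+C\theta/\lambda\le C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $d\ge4$]
By \eqref{kroger}, the points $j_i/\lambda$ and $1-j_i/\lambda$, $1\le i\le k_1$, divide $(0,1)$ into $k+1$ intervals. In view of \eqref{slabs}, it is enough to show that $\tau(I)\le\lambda^2-c\F$ for each of them. For the two end intervals this is Lemma \ref{tip}.

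Up to a reflection, any other interval has the form $I=(\alpha,\beta)=(j_i/\lambda,j_{i+1}/\lambda)$. Either $\beta\le\frac12$, or $k$ is even and $\alpha+\beta=1$. In the second case we call $I$ central. A central interval is symmetric and $p$ is unimodal, so we may then assume that $p$ is nondecreasing on $(0,\frac12)$. By \eqref{bessel} and $\alpha+\beta\le1$, both $x$ and $1-x$ vary on $I$ by a factor of at most $6$.

\smallskip
\noindent{\bf The one-dimensional gain.}
Put $\hat p=p$ if $I$ is not central, and $\hat p(x)=\sup_{(0,x]}p$ if it is. Then $\hat p^{1/n}$ is concave, and $\hat q=\hat p'/\hat p$ equals $q$ or $q_+$ respectively. In both cases $|\hat q|\le n/x$ on $I$. Let $\hat\Lambda$ and $f>0$ be the first Dirichlet eigenvalue and eigenfunction on $I$ for the weight $\hat p$.

We claim that $\Lambda(I)\le\hat\Lambda$. Only the central case needs a proof. Since $\hat pf'$ is strictly decreasing, $f$ first increases and then decreases. The function $f'^2+\hat\Lambda f^2$ has derivative $-2\hat qf'^2\le0$. So, at equal values of $f$, the slope $|f'|$ is at least as large on the rising branch as on the falling one. The rising branch is therefore not the longer one, and $f'\le0$ on $(\frac12,\beta)$. Since $p/\hat p$ is nonincreasing and equals $1$ on $(0,\frac12)$,
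\[
\int_I(f'^2-\hat\Lambda f^2)p=\int_I(\hat pff')'\frac p{\hat p}=-\int_{1/2}^\beta\hat pff'\Bigl(\frac p{\hat p}\Bigr)'\le0 .
\]
This proves the claim.

The function $v=\sqrt x\,|J_{d/2-1}(\lambda x)|$ vanishes on $\partial I$ and solves $-v''+\gamma n^2x^{-2}v=\lambda^2v$ on $I$. It is concave there, because $\lambda x\ge d/2$. Inserting it in \eqref{liouville} for the weight $\hat p$ and using \eqref{concave}, we obtain
\[
\Lambda(I)\le\lambda^2-\gamma\,\frac{\int_I(n^2x^{-2}-\hat q^2)v^2}{\int_Iv^2}\le\lambda^2-c\inf_{I^{\rm mid}}\Bigl(\frac nx-|\hat q|\Bigr),
\]
where $I^{\rm mid}$ is the middle third of $I$.

Define $\kappa$ by $36\kappa=1/(48A^2)$, with $A$ as in (G3). If the last infimum is at least $\kappa$, or if $\Lambda(I)<\lambda^2-1$, we are done. So assume that $\lambda^2-1\le\Lambda(I)\le\lambda^2$, and that $|\hat q(x_0)|>n/x_0-\kappa$ at some $x_0\in I^{\rm mid}$.

\smallskip
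\noindent{\bf The transversal gain.}
If $\hat q(x_0)>0$, then $e(x_0)<\kappa$ and $x_0\le\frac23$. If $\hat q(x_0)<0$, then $I$ is not central and
\[
\frac n{x_0}-\kappa<-q(x_0)\le\frac n{1-x_0}\le\frac n{x_0}.
\]
This forces $x_0>\frac13$ and $\frac n{1-x_0}+q(x_0)<\kappa$. After reflecting $\Omega$, $I$ and $x_0$, we again have $e(x_0)<\kappa$ and $x_0\le\frac23$.

Let $J=(a,b)$ be the left third of $I$. Then $b\le\min\{6a,\frac23\}$, and $e\le36\kappa$ on $J$ by \eqref{q}. As $\overline\Omega$ contains the triangle $OO'P$, the oscillation of $t$ on $K=S_b/b$ is at least $\frac w{2b}\min\{b,1-b\}\ge w/4$. By (G1), $\sigma=(\fint_Kt^2)^{1/2}\ge w/(8d)$. Choose
\[
s=A\sigma b,\qquad\psi(t)=\min\{1,|t|/s\}.
\]
For $x\in J$, the set $xK$ fills at least half of $S_x$, by \eqref{nested}. So, by (G3), we have $x\sigma/2\le|t|<s$ on a fraction at least $1/(2A)$ of $S_x$. There $t\psi'(t)\ge1/(12A)$, and $t\psi'(t)\ge0$ elsewhere. Lemma \ref{average} gives
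\[
m'\ge\frac1{24A^2b}-36\kappa\ge\frac1{48A^2b}=:\theta\qquad\text{a.e.\ on }J.
\]
We have $\theta\le\lambda$, because $b\ge j/\lambda$. Lemma \ref{inner} now yields
\[
\tau(I)\le\lambda^2-c\,b^{-2}\min\{1,\lambda^2\sigma^2b^2\}\le\lambda^2-c\F.\qedhere
\]
\end{proof}

In dimensions $2$ and $3$ a cylindrical slab gives no gain. We therefore shorten the slabs in which there is a gain, and add up the length saved.

\begin{lemma}\label{packing}
Let $d\in\{2,3\}$, $\lambda/2\le\omega\le\lambda$ and $\omega^2<\mu_k(\Omega)$.
\begin{itemize}
\item[(i)] For $\Gamma\ge7$, let $u_\Gamma$ be the maximum of $|t|$ on $\overline\Omega\cap\{\min(x,1-x)\le\Gamma/\lambda\}$. Then
\[
\lambda^2-\omega^2\ge c\,\Gamma^{-2}(u_\Gamma/w)^2\lambda\F .
\]
\item[(ii)] Let $\varphi:\R\to[0,\omega]$ vanish outside $[j/\omega,1-j/\omega]$. Assume that $\tau(I)\le\omega^2$ whenever $\pi^2/|I|^2=\omega^2+\theta^2$ with $0<\theta\le\inf_I\varphi$. Then
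\[
\lambda^2-\omega^2\ge\frac13\int\varphi_*^2,\qquad\text{where }\ \varphi_*(x)=\inf_{|x'-x|\le\pi/\omega}\varphi(x').
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\gamma\le0$, \eqref{liouville} shows that every $I\Subset(0,1)$ of length $\pi/\omega$ has $\tau(I)\le\omega^2$. By Lemma \ref{tip}, so does an end interval of length $j/\omega$. Recall that $\lambda=2j+(k-1)\pi$.

(i) We may assume that $u_\Gamma$ is attained at a point with $x\le\Gamma/\lambda$. In Lemma \ref{tip} take $R=\Gamma/\lambda+w\ge j/\omega$, so that $W\ge u_\Gamma$. Put $\eta=u_\Gamma^2/(16d^2R^2)$. The left end interval can then be shortened to length $\sqrt{1-\eta}\,j/\omega$ while keeping $\tau\le\omega^2$. By \eqref{slabs}, this interval, $k-1$ intervals of length $\pi/\omega$ and one of length $j/\omega$ cannot fit in $(0,1)$. Hence $\lambda-j\eta/2>\omega$. Since $w^2/R^2\ge\F/(\Gamma+1)^2$, (i) follows.

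(ii) Put $z_1=j/\omega$ and, for $1\le i\le k-1$,
\[
\theta_i=\inf_{[z_i,z_i+\pi/\omega]}\varphi,\qquad\ell_i=\frac\pi{\sqrt{\omega^2+\theta_i^2}},\qquad z_{i+1}=z_i+\ell_i .
\]
If $z_k\le1-j/\omega$, then \eqref{slabs} gives $\mu_k(\Omega)\le\omega^2$. So $z_k>1-j/\omega$, and in particular $\varphi$ vanishes outside $[z_1,z_k]$. Since $\varphi_*\le\theta_i\le\omega$ on $[z_i,z_{i+1}]$, we obtain
\[
\frac\lambda\omega-1>\sum_i\Bigl(\frac\pi\omega-\ell_i\Bigr)\ge\sum_i\frac{\ell_i\theta_i^2}{3\omega^2}\ge\frac1{3\omega^2}\int\varphi_*^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $d=3$]
We may assume $\mu_k(\Omega)>\lambda^2-1$. It suffices to prove $\lambda^2-\omega^2\ge c\F$ whenever $\lambda^2-1\le\omega^2<\mu_k(\Omega)$. Let $\Gamma$ be a large absolute constant. If $u_\Gamma\ge w/4$, we conclude by Lemma \ref{packing}(i).

Suppose that $u_\Gamma<w/4$, so that $\Gamma/\lambda<x_P<1-\Gamma/\lambda$. Take $\psi(t)=\min\{1,(t/w-\frac14)_+\}$; the truncation is not active on $\Omega$. Then $m(\Gamma/\lambda)=0$. We have $\psi\ge\frac18$ on the image of $S_{x_P}$ under the homothety of centre $y_P$ and ratio $\frac18$. Hence $m(x_P)\ge m_0:=8^{-3}$. So there is an interval $(a,b)\subset(\Gamma/\lambda,x_P)$ with
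\[
m(a)=m_0/2,\qquad m(b)=m_0,\qquad m\ge m_0/2\ \text{ on }(a,b).
\]

By (G4), $\log m=\log(mp)-\log p$ is a difference of two concave functions on $(a,b)$. By \eqref{q} and Lemma \ref{average}, the derivatives of both are bounded there by $C\lambda/\Gamma$. Let $G$ be the positive part of the right derivative of $\log m$ on $(a,b)$, extended by zero. Then $\int G\ge\log2$, and both $\sup G$ and the total variation $\operatorname{Var}G$ are at most $C\lambda/\Gamma$. The difference $G(x)-G_*(x)$ is bounded by the variation of $G$ on $[x-\pi/\omega,x+\pi/\omega]$. We can thus fix $\Gamma$ so that
\[
G\le\omega,\qquad\int G_*\ge\log2-\frac{2\pi}\omega\operatorname{Var}G\ge\frac12 .
\]

We check that $\varphi=\frac12m_0\sqrt{c_1\F}\,G$ satisfies the assumption of Lemma \ref{packing}(ii). Let $I$ and $\theta$ be as in that assumption. Then $I\subset(a,b)$, $|I|\ge1/\lambda$ and $\Lambda(I)\le\omega^2+\theta^2\le2\lambda^2$. Also $m'\ge\theta/\sqrt{c_1\F}$ a.e.\ on $I$, and this number is at most $\lambda$. Either $\Lambda(I)\le\omega^2$, or Lemma \ref{inner} applies with $s=w$ and gives $\tau(I)\le\Lambda(I)-\theta^2$. In both cases $\tau(I)\le\omega^2$. Therefore
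\[
\lambda^2-\omega^2\ge\frac13\Bigl(\int_0^1\varphi_*\Bigr)^2\ge c\F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $d=2$]
We may assume $\mu_k(\Omega)>\lambda^2/4$. Let $\lambda^2/4\le\omega^2<\mu_k(\Omega)$, and set
\[
\Gamma=18>2(j+2\pi),\qquad\eps=\tfrac1{16}\min\{1,(\lambda\F)^{-1/3}\}.
\]
If $u_\Gamma\ge\eps w$, Lemma \ref{packing}(i) gives $\lambda^2-\omega^2\ge c\eps^2\lambda\F$.

Otherwise $p\le2\eps w$ where $\min(x,1-x)\le\Gamma/\lambda$. The maximum of $p$ is at least $w/2$, so it is attained at some $b\in(\Gamma/\lambda,1-\Gamma/\lambda)$. Let $\varphi=\frac12q_+$ on $[j/\omega,1-j/\omega]$ and $\varphi=0$ elsewhere. By \eqref{q}, and \eqref{liouville} with $\gamma=-\frac14$, Lemma \ref{packing}(ii) applies. Since $q$ is nonincreasing, $\varphi_*(x)=\frac12q(x+\pi/\omega)$ for $(j+\pi)/\omega\le x<b-\pi/\omega$. By concavity, $p'\ge w/4$ while $p$ rises from $2\eps w$ to $w/4$. Hence
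\[
12(\lambda^2-\omega^2)\ge\int_{\Gamma/\lambda}^b\frac{p'^2}{p^2}\ge\frac w4\Bigl(\frac1{2\eps w}-\frac4w\Bigr)\ge\frac1{16\eps}.
\]
In both cases $\lambda^2-\omega^2\ge c\min\{\lambda\F,(\lambda\F)^{1/3}\}\ge c\F$. Let $\omega^2\uparrow\mu_k(\Omega)$.
\end{proof}

It remains to deal with domains that are wide enough to carry transversal oscillations.

\begin{lemma}\label{wide}
If $w\ge d/k$, then $\mu_k(\Omega)\le Ckd/w$.
\end{lemma}

\begin{proof}
Let $L=\lceil\sqrt{kw/d}\,\rceil$ and $s=w/(8L)$. For $1\le l\le L$ put $t_l=(2l-1)s$ and $\chi_l(t)=(1-|t-t_l|/s)_+^d$. The sets $\{\chi_l>0\}$ are disjoint.

For $x\in J_0=(\frac{x_P}2,\frac{1+x_P}2)$, the triangle $OO'P$ provides a point of $\overline{S_x}$ with $t=t_l$. Use polar coordinates in $\R^n$ about this point. On each ray, with $u=|t-t_l|/s$, the measure $\chi_l'^2\,dy$ on $S_x$ is proportional to $(1-u)^{2d-2}u^{n-1}du$ on some interval $(0,u_0)\subset(0,1)$. The mean of $u$ for this measure is at most its value for $u_0=1$, which is $\frac{d-1}{3d-2}\le\frac13$. So the mean of $(1-u)^2$ is at least $\frac49$, and
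\[
\int_{S_x}\chi_l'^2\,dy\le\frac{9d^2}{4s^2}\,p_l(x),\qquad p_l(x):=\int_{S_x}\chi_l^2\,dy .
\]
By (G4), $p_l^{1/(3d-1)}$ is concave and positive on $J_0$. Thus $|p_l'/p_l|\le24d$ on the middle half $J$ of $J_0$, which has length $\frac14$. For $v\in H_0^1(J)$, the function $U=v(x)p_l(x)^{-1/2}\chi_l(t)$ therefore satisfies
\[
\int_\Omega U^2=\int_Jv^2,\qquad\int_\Omega|\nabla U|^2\le2\int_Jv'^2+\frac{Cd^2}{s^2}\int_Jv^2 .
\]
For each $l$, let $v$ range over the span of the first $M=\lceil(k+1)/L\rceil$ Dirichlet eigenfunctions of $J$. We obtain a space of dimension $LM\ge k+1$, so $\mu_k(\Omega)\le C(M^2+d^2L^2/w^2)\le Ckd/w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{wide} and \eqref{bessel}, there is an absolute $C_0\ge1$ such that
\begin{equation}\label{fat}
w\ge C_0d/k\quad\Longrightarrow\quad\mu_k(\Omega)\le k^2\le\lambda^2/9 .
\end{equation}
In this case $\lambda^2-\mu_k(\Omega)\ge\frac89\lambda^2w^2/d^2$, since $w\le1$. If instead $w<C_0d/k$, then $\lambda w/d\le4(C_0+1)$. So $\F\ge c\lambda^2w^2/d^2$, and Proposition \ref{key} applies. Finally, $\lambda/d\asymp1+k/d$ by \eqref{bessel}.
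\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

The lower bounds follow from Theorem \ref{main}, Proposition \ref{key} and $w\ge2a_2(\Omega)$. If $C_0d/k\le r\le\frac12$, then $\lambda\asymp k$ and $\frac89\lambda^2\le\Delta_{k,d}(r)\le\lambda^2$ by \eqref{fat}. The disc shows that $C^*(k,2)\le4\lambda^2$. So we only have to bound $\Delta_{k,d}(r)$ from above for $r\le c_0d/(k+d)$. For $d\ge3$ this will also bound $C^*(k,d)$.

We use domains of the form
\[
\Omega=\{(x,y):0<x<1,\ y\in\eps h(x)S\}.
\]
Here $S\subset\R^n$ is bounded, open, convex and symmetric, and $h\le2$ is concave, Lipschitz, positive on $(0,1)$ and zero at the endpoints. Put $\sigma^2=\fint_S|y|^2$. As in \cite{WX,Hu}, we bound the eigenvalues from below by averaging over the sections.

\begin{lemma}\label{lower}
Let $0<\mu\le\lambda^2$, and let $\eps\sigma\lambda$ be smaller than a suitable absolute constant. Suppose that
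\begin{equation}\label{oned}
\int_0^1\frac{f'^2h^n}{1+2\eps^2\sigma^2h'^2}\ge\mu\int_0^1f^2h^n
\end{equation}
for every $f$ with $\int(f^2+f'^2)h^n<\infty$ that satisfies $k$ given linear conditions. Then $\mu_k(\Omega)\ge\mu$.
\end{lemma}

\begin{proof}
For $U\in H^1(\Omega)$ let $f(x)=\fint_SU(x,\eps h(x)\xi)\,d\xi$. Then $f'=\fint_S(U_x+\eps h'\xi\cdot\nabla_yU)\,d\xi$. The Cauchy--Schwarz inequality and (G2) give, respectively,
\[
\frac{f'^2}{1+2\eps^2\sigma^2h'^2}\le\fint_{S_x}\Bigl(U_x^2+\frac12|\nabla_yU|^2\Bigr),\qquad
\mu\fint_{S_x}U^2\le\mu f^2+\frac12\fint_{S_x}|\nabla_yU|^2 .
\]
Multiply by $h^n$ and integrate. By \eqref{oned}, $\mu\int_\Omega U^2\le\int_\Omega|\nabla U|^2$ on a subspace of codimension at most $k$.
\end{proof}

\noindent{\bf The case $d\ge3$.}
We need a section $S$ with two John semiaxes equal to $1$ and with $\sigma\le C/d$. Write $y=(y',y'')\in\R^2\times\R^{n-2}$ and set
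\[
T=\{|y'|+|y''|<2\},\qquad T_0=T\cap(-1,1)^n,\qquad S=\{(y',y''/d):(y',y'')\in T_0\}.
\]
The set $T_0$ lies between the unit ball and the cube, so its John ellipsoid is the unit ball. Hence the John ellipsoid $E_S$ of $S$ has two semiaxes equal to $1$.

A direct computation gives $\fint_T|y'|^2=\frac{24}{(n+1)(n+2)}$. For $i\ge3$, a unit translation in the variable $y_i$ maps $T\cap\{y_i\ge1\}$ into $\{|y'|+\frac2{\sqrt3}|y''|<2\}$, because $|y''|^2-1\le\frac34|y''|^2$ on $T$. Therefore
\[
|T\setminus T_0|\le\bigl(24n^{-2}+2n(3/4)^{(n-2)/2}\bigr)|T| .
\]
So $|T_0|/|T|\to1$ as $n\to\infty$, and $|T_0|\ge c|T|$ for all $n\ge2$. It follows that $\sigma\le C/d$.

Take $\eps=6r$ and Kr\"oger's profile
\[
h(x)=\min\Bigl\{\frac xz,\frac{1-x}{1-z}\Bigr\},\qquad z=\frac{j_{k_1}}\lambda\in\Bigl[\frac17,\frac12\Bigr].
\]
If $c_0$ is small, $\Omega$ lies in the ball with diameter $OO'$, so $D_\Omega=1$, and Lemma \ref{lower} applies. We require $f$ to vanish at the points $j_i/\lambda$, $i\le k_1$, and $1-j_i/\lambda$, $i\le k_2$. There are $k$ distinct such points. On each of the resulting intervals, $\int f'^2h^n\ge\lambda^2\int f^2h^n$. Indeed, this is the Poincar\'e inequality for radial functions on a ball or a spherical shell of $\R^d$ whose first Dirichlet eigenvalue is $\lambda^2$. Thus
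\begin{equation}\label{bicone}
\mu_k(\Omega)\ge\frac{\lambda^2}{1+98\eps^2\sigma^2}\ge\lambda^2-C\frac{\lambda^2r^2}{d^2}.
\end{equation}

It remains to check that $a_2(\Omega)\ge r$. The John ellipsoid of $\Omega$ is unique, hence invariant under every map $y_i\mapsto-y_i$. So its sections are $(1-(x-x_0)^2/a^2)^{1/2}E'$, for a centred ellipsoid $E'$ and some $a\le\frac12$. Let $\vartheta$ be the least number with $E'\subset\vartheta\eps S$. Inclusion in $\Omega$ means that $\vartheta(1-(x-x_0)^2/a^2)^{1/2}\le h(x)$. By maximality of the volume, $E'=\vartheta\eps E_S$, and $a\vartheta^n$ is maximal under this constraint. The choice $(x_0,a,\vartheta)=(z,z/n,1-1/n)$ is admissible, so the optimal $\vartheta$ satisfies $\vartheta^n\ge\frac1{14n}\ge6^{-n}$. Hence $a_2(\Omega)\ge\vartheta\eps\ge r$.

\medskip
\noindent{\bf The case $d=2$.}
Take $S=(-1,1)$ and $\eps=16r$. All our profiles will satisfy $h(\frac12)\ge\frac14$. Then $\Omega$ contains a disc of radius $\eps/8$, and John's theorem gives $a_2(\Omega)\ge r$. For $k=1$ the argument leading to \eqref{bicone} applies with $z=\frac12$. So let $k\ge2$, and put
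\[
X=\lambda^3\eps^2,\qquad\delta=\min\{X,X^{1/3}\},\qquad
h_0(x)=\begin{cases}1&\text{if }X\le1,\\ \delta^{-1}+x(1-x)&\text{if }X>1.\end{cases}
\]
Our goal is $\mu_k(\Omega)\ge\lambda^2-C\delta$. Set
\[
z=\frac j\lambda\Bigl(1-\frac{M\delta}\lambda\Bigr),\qquad\omega=\lambda-\frac{M'\delta}\lambda,
\]
where the absolute constants $M,M'$ are chosen below. Since $\delta/\lambda\le\lambda^2\eps^2\le Cc_0^2$, a final choice of $c_0$ ensures that $z\ge j/(2\lambda)$ and $\omega\ge\lambda/2$.

Let $h=h_0$ on $[z,1-z]$, and let $h$ be affine on the two remaining intervals, with $h(0)=h(1)=0$. Then $h$ is concave. For small $c_0$ we have $4\eps^2\le z(1-z)$, so $\Omega$ again lies in the disc with diameter $OO'$.

We first impose $f(z)=f(1-z)=0$. On the end intervals, $\eps^2h'^2\le C\delta/\lambda$ for both forms of $h_0$, with $C$ independent of $M$. Taking $M$ equal to this $C$, we get $j^2/z^2\ge\lambda^2(1+\eps^2h'^2)$ there. As $2\sigma^2\le1$, the inequality \eqref{oned} holds on each end interval with $\mu=\lambda^2$.

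The middle interval has length $\ell=(k-1)\pi/\lambda+2jM\delta/\lambda^2$. The potential $V_0=(\sqrt{h_0})''/\sqrt{h_0}$ satisfies $\int|V_0|\le C\delta$. Consider a nonzero solution of $-v''+V_0v=\omega^2v$ with $v(z)=0$. Its Pr\"ufer angle $\Theta$, defined by $\tan\Theta=\omega v/v'$ and $\Theta(z)=0$, satisfies $\Theta'=\omega-\omega^{-1}V_0\sin^2\Theta$. Since $(k-1)\pi/\lambda\ge\frac13$,
\[
\Theta(1-z)\le\omega\ell+\frac{C\delta}\lambda\le(k-1)\pi+\Bigl(C-\frac{M'}3\Bigr)\frac\delta\lambda<(k-1)\pi
\]
if $M'$ is large. By Sturm's oscillation theorem, the $(k-1)$-th Dirichlet eigenvalue on $(z,1-z)$ for the weight $h_0$ is at least $\omega^2$. We require $f$ to be orthogonal to the first $k-2$ eigenfunctions, which makes $k$ conditions in all. Since $\lambda^2\eps^2h_0'^2\le\delta$, \eqref{oned} holds with $\mu=\omega^2-\delta\ge\lambda^2-C\delta$. Lemma \ref{lower} concludes the proof. \qed

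\section{Explicit constants}\label{explicit}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $d=2$, $r=a_2(\Omega)\le w/2$ and $\beta=\mu_k(B_{1/2})$. We show that, for $k$ large and $\Omega$ not a disc,
\begin{equation}\label{goal}
\lambda^2-\mu_k(\Omega)>4r^2(\lambda^2-\beta).
\end{equation}
For the disc the two sides are equal, so this proves the theorem.

If $w<2C_0/k$, then $\F\ge c\lambda^2w^2$. Proposition \ref{key} gives
\[
\lambda^2-\mu_k(\Omega)\ge c\lambda^{1/3}\F\ge c\lambda^{1/3}\cdot4r^2\lambda^2,
\]
and \eqref{goal} follows for large $k$. If $w\ge2C_0/k$ and $4r^2\le\frac89$, then \eqref{goal} follows from \eqref{fat}.

Now let $4r^2>\frac89$ and $\delta=\frac12-r$. By Lemma \ref{wide}, both $\mu_k(\Omega)$ and $\beta$ are at most $C_1k$, with $C_1$ absolute. The set $\Omega$ contains a disc $B_r$. Since it has diameter $1$, it lies in the concentric disc $B_R$, where $R=\frac12+\delta$. In particular $\delta>0$, as $\Omega$ is not a disc. We have $1-4r^2\ge2\delta$, so for large $k$ it suffices to prove
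\[
\mu_k(\Omega)<\beta+\delta k^2 .
\]
This is clear if $\delta\ge C_1/k$. Otherwise, let $U$ belong to the span of the first $k+1$ Neumann eigenfunctions of $B_R$. With norms in $L^2(B_R)$, we have $\|\nabla U\|^2\le\beta\|U\|^2$. The one-dimensional bound $\sup U^2\le C\int(U^2+|UU'|)$, applied on the radial segments of $B_R\setminus B_{1/4}$, gives
\[
\int_{B_R\setminus B_r}U^2\le C\delta\bigl(\|U\|^2+\|U\|\,\|\nabla U\|\bigr)\le C\delta\sqrt k\,\|U\|^2 .
\]
Here $\delta\sqrt k\le C_1/\sqrt k$ is small. Using the restrictions of these functions to $\Omega$ in \eqref{minmax}, we conclude that, for large $k$,
\[
\mu_k(\Omega)\le\frac\beta{1-C\delta\sqrt k}\le\beta+C\delta k^{3/2}<\beta+\delta k^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Apply Lemma \ref{tip} at $O$ and at $O'$, with $z=\frac12$ and $R=1$. Since $\mu_{1,d}^*=4j^2$, the first inequality follows from \eqref{slabs}. The remainder is $j^2w^2/(4d^2)\ge w^2/16\ge a_2(\Omega)^2/4$. In the plane, $j^2/16>0.361$.
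\end{proof}

\begin{remark}
Theorem \ref{disc} is false for $k=1$. The disc gives only $C^*(1,2)\le38.3$, whereas the square gives $C^*(1,2)\le8(\mu_{1,2}^*-2\pi^2)\approx27.15$. We do not know whether the square is extremal. More generally, the exact value of $C^*(k,d)$ remains open for $d\ge3$, and for small $k$ in the plane.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABF} V.~Amato, D.~Bucur and I.~Fragal\`a. The geometric size of the fundamental gap. Preprint, 2024.

\bibitem{Bor} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12:239--252, 1974.

\bibitem{BGH} D.~Bucur, A.~Gentile and A.~Henrot. Quantitative Kr\"oger inequalities for Neumann eigenvalues of convex domains. arXiv:2604.13246, 2026.

\bibitem{Cheng} S.-Y.~Cheng. Eigenvalue comparison theorems and its geometric applications. \emph{Math. Z.}, 143:289--297, 1975.

\bibitem{HM} A.~Henrot and M.~Michetti. Optimal bounds for Neumann eigenvalues in terms of the diameter. arXiv:2211.16849, 2022.

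\bibitem{Hu} Q.~Hu. A quadratic comparison of Neumann eigenvalues on thin convex domains in arbitrary dimension. arXiv:2609.13710, 2026.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.}, 13:541--559, 1995.

\bibitem{Kro} P.~Kr\"oger. On upper bounds for high order Neumann eigenvalues of convex domains in Euclidean space. \emph{Proc. Amer. Math. Soc.}, 127:1665--1669, 1999.

\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: the Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem{WX} H.~Wang and G.~Xu. The first Neumann eigenvalue and the width. arXiv:2407.13984, 2024.

\end{thebibliography}

\end{document}
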